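\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gsm}{g_{4}}
\newcommand{\gtop}{g_{4}^{\mathrm{top}}}
\newcommand{\Lmn}{\mathcal{L}_{m,n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\sgn}{sgn}

\keywords{2-bridge knots, smooth slice genus, topological slice genus, singular instantons}
\subjclass[2020]{57K10, 57R58}

\title{2-bridge knots with prescribed smooth and topological slice genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for all $1\leq a\leq b$ there are infinitely many 2-bridge knots with topological slice genus $a$ and smooth slice genus $b$. The signature can be prescribed as well, subject only to the classical bound. We also give explicit 2-bridge knots of topological slice genus one whose smooth slice genus grows linearly with the crossing number. This answers a question of Feller and McCoy.
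\end{abstract}
\maketitle

\section{Introduction}
A knot $K\subset S^3$ has a smooth slice genus $\gsm(K)$ and a topological slice genus $\gtop(K)$. These are the least genera of oriented surfaces in $B^4$ bounded by $K$ that are, respectively, smooth and locally flat. They are related to the signature by
\begin{equation}\label{eq:classical}
\tfrac12|\sigma(K)|\leq\gtop(K)\leq\gsm(K).
\end{equation}
For torus knots the two genera can be far apart \cite{Rud84,KM93}. Alternating knots are harder to treat, because for them the invariants $\tau$ and $s$ carry no more information than the signature \cite{OS03,Ras10}.

Feller and McCoy \cite{FM16} found the first alternating knots whose slice genera differ: an infinite family of 2-bridge knots with $\gtop=1$ and $\gsm=2$. Lewark and McCoy \cite{LM19} later applied the same methods to the knot tables. The smooth obstruction in these papers comes from Donaldson's theorem, and it improves the signature bound by at most one. Feller and McCoy asked whether $\gsm-\gtop$ is unbounded on 2-bridge knots \cite[Question~3]{FM16}. We know of no earlier example of an alternating knot for which this difference is even two.

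We answer their question by showing that \eqref{eq:classical} is the only relation between the three invariants for 2-bridge knots that are not topologically slice.

\begin{thm}\label{thm:main}
Let $a$, $b$ and $\sigma$ be integers such that $1\leq a\leq b$, $\sigma$ is even and $|\sigma|\leq 2a$. Then there are infinitely many 2-bridge knots $K$ with
\[\gtop(K)=a,\qquad \gsm(K)=b\qquad\text{and}\qquad\sigma(K)=\sigma.\]
\end{thm}

The difference can also be made large in a simple explicit family. For a sequence of integers $\x=(x_1,\dots,x_{2g})$, let $K(\x)$ be the 2-bridge knot with continued fraction $[2x_1,\dots,2x_{2g}]^-$, with the convention that $K(1,1)$ is the right-handed trefoil. We write $(x,y)^n$ for the pair $x,y$ repeated $n$ times. For $m\geq 2$ and $n\geq 0$, set
\[\Lmn=K\big((r^2,m)^{n+1},(-r^2m,-1)^{n}\big),\qquad\text{where } r=m+1.\]
This knot has Seifert genus $2n+1$ and signature $-2$.

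\begin{thm}\label{thm:explicit}
For all $m\geq2$ and $n\geq0$,
\[\gtop(\Lmn)=1\qquad\text{and}\qquad\gsm(\Lmn)\geq 1+\frac{2m-3}{4m-2}\,n.\]
\end{thm}

The knot $\mathcal{L}_{2,n}$ has a diagram with $60n+22$ crossings, and its slice genera differ by at least $n/6$. So the difference can grow linearly in the crossing number, which is the fastest possible order of growth. For large $m$ and $n$, the lower bound on the difference is close to a quarter of the Seifert genus. We do not determine $\gsm(\Lmn)$ exactly, and our bound leaves the following open.

\begin{ques}
Are there 2-bridge knots of arbitrarily large Seifert genus $g$ with $\gtop=1$ and $\gsm=g$?
\end{ques}

\begin{rem}
Theorem~\ref{thm:main} says nothing about the case $a=0$. It is conjectured that every topologically slice 2-bridge knot is smoothly slice, so that $a=0$ would force $b=0$; see \cite[Conjecture~1]{FM16} and \cite{CG86,Mil18}. We do not settle this conjecture.
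\end{rem}

\begin{rem}
All the gauge theory we need is due to Daemi and Scaduto \cite{DS24a,DS24b}, who used their invariant $\Gamma$ to separate the four-dimensional clasp number from the slice genus. Daemi, Imori, Sato, Scaduto and Taniguchi \cite{DISST} used it to show that certain 2-bridge knots are not H-slice in definite manifolds. The new points here are a comparison between long 2-bridge knots and connected sums of genus one knots (Lemma~\ref{lem:split}), and a choice of knots for which this comparison applies while $\gtop$ stays small.
\end{rem}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:explicit}}
The knot $K(\x)$ bounds a linear plumbing $F(\x)$ of $2g$ unknotted annuli, the $i$th of which has $x_i$ left-handed full twists. Each annulus can be plumbed to the previous one on either side, and these choices do not affect the boundary; see \cite{HT85}. We will use the following standard properties.
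\begin{enumerate}[(P1)]
\item Negating $\x$ mirrors $K(\x)$. Also $K(\x,y,0)=K(0,y,\x)=K(\x)$ for every integer $y$, where the empty sequence gives the unknot.
\item The cores $e_1,\dots,e_{2g}$ of the annuli form a basis of $H_1(F(\x);\Z)$. The Seifert form $\theta$ satisfies $\theta(e_i,e_i)=-x_i$, and $\theta(e_i,e_j)=0$ for $|i-j|>1$. One of $\theta(e_i,e_{i+1})$ and $\theta(e_{i+1},e_i)$ is $\pm1$ and the other is $0$. The side of the plumbing determines which is which.
\item If no $x_i$ is zero, then $K(\x)$ has Seifert genus $g$, signature $-\sum\sgn x_i$ and determinant at least $\prod(2|x_i|-1)$. (The $i$th pivot of $\theta+\theta^T$ has the sign of $-x_i$ and absolute value at least $2|x_i|-1$.)
\item Lowering an entry by one is a positive-to-negative crossing change. Raising an entry by one is a negative-to-positive crossing change.
\item Two band moves suffice to replace one entry by any other integer, or to add a new entry at each end of $\x$. Each of these operations therefore changes $\gsm$ by at most one.
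\end{enumerate}

We first bound $\gtop(K(\x))$ from above when the two ends of $\x$ cancel up to square factors. We then bound $\gsm(K(\x))$ from below when one end of $\x$ has large positive entries and the other end can be removed by few crossing changes. These two bounds give Theorem~\ref{thm:explicit}. Theorem~\ref{thm:main} follows by applying them to a sequence of knots along which $\gtop$ is constant and $\gsm$ moves in steps of size at most one.

\subsection{The topological genus}
Write $i^*=2g+1-i$. For $1\leq i\leq g$, we call $(x_i,x_{i^*})$ the $i$th \emph{layer} of $\x$.

\begin{prop}\label{prop:top}
Let $\x=(x_1,\dots,x_{2g})$ and let $I\subset\{1,\dots,g-1\}$. Suppose that for each $i\in I$ there are integers $p_i$ and $q_i$, at least one of which equals $1$, such that
\begin{enumerate}[(i)]
\item $p_i^2x_i+q_i^2x_{i^*}=0$ for all $i\in I$, and
\item $p_ip_{i+1}=q_iq_{i+1}$ whenever $i$ and $i+1$ both lie in $I$.
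\end{enumerate}
Then $\gtop(K(\x))\leq g-|I|$.
\end{prop}
We will find a subsurface of $F(\x)$ whose boundary has Alexander polynomial one, and replace it by a disk using Freedman's theorem. This method goes back to Rudolph \cite{Rud84}. It is used in genus one in \cite{FM16}, and its formulation in terms of subgroups of $H_1$ is developed in \cite{BFLL18,FL18}.

\begin{proof}
By (P2), we can choose the sides of the plumbings and the orientations of the cores so that, for $1\leq i<g$,
\[\theta(e_i,e_{i+1})=1,\qquad \theta(e_{i^*},e_{(i+1)^*})=-1,\qquad \theta(e_{i+1},e_i)=\theta(e_{(i+1)^*},e_{i^*})=0.\]
For $i\in I$, define
\[u_i=p_ie_i+q_ie_{i^*}\qquad\text{and}\qquad
w_i=\begin{cases}e_{i+1}&\text{if }p_i=1,\\ -e_{(i+1)^*}&\text{otherwise.}\end{cases}\]
Condition (i) gives $\theta(u_i,u_i)=0$. If $i,i+1\in I$, then $\theta(u_{i+1},u_i)=0$, and (ii) gives $\theta(u_i,u_{i+1})=p_ip_{i+1}-q_iq_{i+1}=0$. The remaining pairings between the $u_i$ vanish because the cores involved are not adjacent. Here we use that $g\notin I$.

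Next, $\theta(u_i,w_i)=1$ and $\theta(w_i,u_i)=0$. For $i<j$, the classes $u_i$ and $w_j$ lie in layers at least two apart, so $\theta(u_i,w_j)=\theta(w_j,u_i)=0$. The matrix of $\theta$ on the $u_i$ and $w_i$ therefore has the form
\[M=\begin{bmatrix}0&A\\ B^T&*\end{bmatrix},\]
where $A$ is lower triangular with ones on the diagonal and $B$ is strictly lower triangular. Hence
\[\det(tM-M^T)=\pm\det(tA-B)\det(tB-A)=\pm t^{|I|}.\]

Setting $t=1$ shows that the $u_i$ and $w_i$ are a basis of a subgroup $V$ on which the intersection form is unimodular. A symplectic basis of $V$ extends to one of $H_1(F(\x);\Z)$, and every symplectic basis is represented by a standard system of simple closed curves \cite[Theorem~6.4]{FM12}. So $V=H_1(F';\Z)$ for a subsurface $F'$ of genus $|I|$ with connected boundary. The knot $\partial F'$ has Seifert matrix $M$, and thus Alexander polynomial one. By Freedman's theorem \cite{Fre82}, \cite[Theorem~11.7B]{FQ90}, it bounds a locally flat disk in $B^4$. Replacing $F'$ by this disk gives a locally flat surface of genus $g-|I|$ with boundary $K(\x)$.
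\end{proof}

\subsection{The smooth genus}
\begin{prop}\label{prop:smooth}
Let $\x=(x_1,\dots,x_{2g})$, $m\geq2$ and $1\leq N\leq g$. Suppose that $x_{2i-1}\geq4m$ and $x_{2i}\geq m$ for all $i\leq N$, and put $s=\sum_{i>N}\max(0,-x_{2i})$. Then
\[\gsm(K(\x))\geq N-\frac{2m+1}{4m-2}\,s.\]
\end{prop}
The idea is to turn $K(\x)$ into a connected sum of double twist knots, for which the invariant $\Gamma$ is known, by moves whose effect on $\Gamma$ is controlled.

Let $O$ be an unknot in the complement of a knot $K$. Performing $(-1)$-surgery on $O$ adds a right-handed full twist to the strands of $K$ that pass through $O$. We write $K\succeq K'$ if $K'$ is obtained from $K$ by a sequence of such twists, each along a circle having linking number zero with the knot. This relation is transitive and is preserved under connected sum with a fixed knot. Twisting along a circle around one annulus of $F(\x)$ lowers the corresponding entry by one, so
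\begin{equation}\label{eq:monotone}
K(\x)\succeq K(\y)\qquad\text{if $x_i\geq y_i$ for all $i$.}
\end{equation}
Let $D_m=K(m,m)$. This is a genus one knot of signature $-2$, and $D_2$ is $7_4$. We write $ND_m$ for the connected sum of $N$ copies of $D_m$.

\begin{lem}\label{lem:split}
For every $m\geq1$ and every nonempty sequence $\y=(y_1,\dots,y_{2k})$,
\[K(2m,m,y_1+2m,y_2,\dots,y_{2k})\succeq D_m\#K(\y).\]
Consequently, $K((4m,m)^N)\succeq ND_m$ for all $N\geq1$.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[gray!25] (0,0) rectangle (14,5);
\draw (0,0)--(14,0);
\draw (0,5)--(14,5);
\draw[fill=white] (3.5,2) rectangle (10.5,3.8);
\draw[fill=gray!60] (4.5,0) rectangle (6,2);
\draw[fill=white] (7.5,-0.25) rectangle (9.5,2.25);
\draw[dashed,thick] (2.2,5)--(2.2,1)--(4.5,1);
\draw[dashed,thick] (11.8,5)--(11.8,1)--(6,1);
\node at (5.25,1) {$Z$};
\node at (8.5,1.65) {$m$};
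\node at (7,4.4) {$Y$};
\node at (1.1,2.5) {$X$};
\node at (12.9,2.5) {$X$};
\end{tikzpicture}
\caption{The rectangle $R$ with its hole. The annulus $Z$ is plumbed from behind along the dark square, the box contains $m$ left-handed full twists, and the slits are dashed.}
\label{fig:split}
\end{figure}

\begin{proof}
We work backwards, passing from $D_m\#K(\y)$ to the other knot by left-handed twists. Suppose that two bands of a Seifert surface cross in a diagram. There are two crossing circles around this pair of bands. A right-handed full twist along one of them changes the crossing, and so does a left-handed full twist along the other. Both circles miss the surface, so they have linking number zero with the knot. Thus \emph{any crossing between two bands can be changed by a left-handed twist of linking number zero, and this adds one left-handed full twist to each of the two bands.}

Take a flat rectangle $R$ in the first annulus of $F(\y)$, away from the twists and the plumbing square, whose upper and lower sides lie on $K(\y)$. Make a hole in $R$, and let $E$ be the horizontal strip between the hole and the lower side. Insert $m$ left-handed full twists in the right half of $E$. Across the left half of $E$, plumb from behind an annulus $Z$ with $m$ left-handed full twists; see Figure~\ref{fig:split}. The result is a boundary connected sum of $F(m,m)$ and $F(\y)$, so its boundary is $D_m\#K(\y)$.

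Now cut two slits, starting from the upper side of $R$, one on each side of the hole. Each runs down past the hole and then follows the center line of $E$ until it reaches the plumbing square of $Z$. Each slit has just one end on the boundary, so the isotopy class of the surface is unchanged. The first annulus of $F(\y)$ now continues below the slits, and we call it $X$. Above the slits there is an annulus $Y$ surrounding the hole. The annulus $Z$ crosses each of $X$ and $Y$ once, and $X$ and $Y$ are joined only through $Z$.

In the twisted part of $E$, the bands $X$ and $Y$ each have $m$ left-handed full twists, and they wind $m$ times around each other. We remove this winding by changing $m$ crossings between $X$ and $Y$, using left-handed twists as above. Afterwards $Y$ has $2m$ twists and $X$ has $y_1+2m$ twists in total. Moreover, $Y$ is now an unknotted annulus plumbed to the front of $Z$. The surface is therefore a linear plumbing $F(2m,m,y_1+2m,y_2,\dots,y_{2k})$, with first three annuli $Y$, $Z$ and $X$. This proves the first statement.

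For the second, let $J_N=K(2m,m,(4m,m)^{N-1})$. Then $J_1\succeq D_m$ by \eqref{eq:monotone}, and $J_{N+1}\succeq D_m\#J_N$ by the first statement. Hence $K((4m,m)^N)\succeq J_N\succeq ND_m$.
\end{proof}

Daemi and Scaduto \cite{DS24a} associate to a knot $K$ a function $\Gamma_K\colon\Z\to[0,\infty]$, defined using the Chern--Simons filtration on equivariant singular instanton homology. We take coefficients in $\Z[T^{\pm1}]$, and we need only the following two results.

\begin{thm}[Daemi--Scaduto \cite{DS24b}]\label{thm:DS}\leavevmode
\begin{enumerate}[(i)]
\item Let $W$ be a smooth, simply connected, negative definite cobordism from $S^3$ to $S^3$. Let $S\subset W$ be a smooth, connected, oriented cobordism from the unknot to a knot $K$. Let $\kappa$ be the minimum of $-(z+\frac14[S])^2$ over $z\in H^2(W;\Z)$, and put
\[\eta=\sum_z(-1)^{z^2}T^{2z\cdot S},\qquad i=4\kappa+\tfrac14S\cdot S-g(S)-\tfrac12\sigma(K),\]
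where the sum is over the classes $z$ attaining the minimum. If $\eta\neq0$ and $i\geq0$, then $\Gamma_K(i)\leq2\kappa$.
\item For $1\leq i\leq N$, we have $\Gamma_{ND_m}(i)=\dfrac{2m-1}{2m+1}\,i$.
\end{enumerate}
\end{thm}
Part (i) is the cobordism inequality for $\Gamma$ from \cite[Section~4]{DS24b}, in the case where the incoming knot is trivial. Its hypotheses say that the minimal reducible connections on $(W,S)$ have index $2i-1\geq-1$ and nonzero weighted count $\eta$. Part (ii) is the computation for connected sums of double twist knots in \cite[Section~3.4]{DS24b}, where $D_m$ is called $D_{m,m}$. For Theorem~\ref{thm:main} we use only the case $m=2$, in which (ii) reads $\Gamma_{N7_4}(i)=3i/5$.

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
First change every entry $x_{2i}$ with $i>N$ to zero. The positive ones are lowered by right-handed twists of linking number zero. By (P4), raising the negative ones takes $s$ negative-to-positive crossing changes. Such a crossing change is a right-handed full twist on two parallel strands, that is, a twist of linking number $\pm2$. By (P1) the resulting knot is $K(x_1,\dots,x_{2N})$, and by \eqref{eq:monotone} and Lemma~\ref{lem:split},
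\[K(x_1,\dots,x_{2N})\succeq K((4m,m)^N)\succeq ND_m.\]
Altogether, $K(\x)$ is turned into $ND_m$ by some number $\ell$ of right-handed full twists, of which $s$ have linking number $\pm2$ and the rest have linking number zero.

Let $\gamma=\gsm(K(\x))$. We may assume that $\gamma<N$. Take a smooth cobordism of genus $\gamma$ in $[0,1]\times S^3$ from the unknot to $K(\x)$, and attach a $(-1)$-framed 2-handle for each twist in turn. This gives a cobordism $S$ of genus $\gamma$ from the unknot to $ND_m$ in
\[W=([0,1]\times S^3)\mathbin{\#}\ell\,\overline{\mathbb{CP}}{}^2.\]
With the exceptional classes $E_1,\dots,E_\ell$ suitably ordered and oriented, we have $[S]=2(E_1+\dots+E_s)$, so $S\cdot S=-4s$. For $z=\sum z_kE_k$,
\[-\big(z+\tfrac14[S]\big)^2=\sum_{k\leq s}\big(z_k+\tfrac12\big)^2+\sum_{k>s}z_k^2.\]
The minimum is $\kappa=s/4$. It is attained exactly when $z_k\in\{0,-1\}$ for $k\leq s$ and $z_k=0$ for $k>s$. Hence $\eta=(1-T^4)^s\neq0$. Since $\sigma(ND_m)=-2N$, we get $i=N-\gamma$, which lies between $1$ and $N$. Theorem~\ref{thm:DS} now gives
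\[\frac{2m-1}{2m+1}(N-\gamma)=\Gamma_{ND_m}(N-\gamma)\leq\frac s2,\]
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The sequence defining $\Lmn$ has $2n+1$ layers. The first $2n$ of them alternate between $(r^2,-1)$ and $(m,-r^2m)$. Assign to these $(p_i,q_i)=(1,r)$ and $(r,1)$, respectively. Proposition~\ref{prop:top} then gives $\gtop(\Lmn)\leq1$, and equality holds because $\sigma(\Lmn)=-2$ by (P3).

Since $r^2=(m+1)^2\geq4m$, Proposition~\ref{prop:smooth} applies with $N=n+1$ and $s=n$. It gives
\[\gsm(\Lmn)\geq n+1-\frac{2m+1}{4m-2}\,n=1+\frac{2m-3}{4m-2}\,n.\qedhere\]
\end{proof}

\begin{rem}
Applying the same twists to every summand of a connected sum of $k$ copies of $\Lmn$ multiplies both $N$ and $s$ by $k$. So the lower bound in Theorem~\ref{thm:explicit} also holds for the stable genus $\lim_{k\to\infty}\gsm(k\Lmn)/k$.
\end{rem}

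\subsection{Prescribing both genera}
To bound $\gtop$ from below independently of $\sigma$, we use the Levine--Tristram signatures. Recall that $\sigma_\omega(K)$ is the signature of $(1-\omega)\theta+(1-\bar\omega)\theta^T$, and that $|\sigma_\omega(K)|\leq2\gtop(K)$ when $\omega$ is a root of unity of prime order; see \cite{Pow17}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By taking mirror images, we may assume that $\sigma=-2j$ with $0\leq j\leq a$. Put $d=a-j$. For an integer $h\geq10$, define
\[\x^0=\begin{cases}
\big((1,h)^d,(h,h)^j,(-1,-1)^d\big)&\text{if }d\geq1,\\
\big(1,(h,h)^j,-1\big)&\text{if }d=0.
\end{cases}\]
Let $\x^1$ be obtained from $\x^0$ by changing the first entry from $1$ to $9$. For $k\geq1$, let
\[\x^{k+1}=\begin{cases}(h,\x^k,-9h)&\text{if $k$ is odd,}\\ (9,\x^k,-1)&\text{if $k$ is even.}\end{cases}\]
Write $K_k=K(\x^k)$. By (P3), every $K_k$ has signature $-2j$ and determinant at least $2h-1$. Finally, set $n=5a+6b$ and $k_0=2n+1$. These two numbers do not depend on $h$.

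\smallskip
\emph{Step 1: $\gtop(K_k)\leq a$ for all $k$.}
Exactly $d+j=a$ layers of $\x^k$ are equal to $(h,-1)$ or $(h,h)$, and the innermost layer is one of them. Let $I$ be the set of all the other layers. Each of these is $(1,-1)$, $(9,-1)$ or $(h,-9h)$, and we assign to it $(p_i,q_i)=(1,1)$, $(1,3)$ or $(3,1)$, respectively. If two layers in $I$ are adjacent, then one is $(9,-1)$ and the other is $(h,-9h)$. So Proposition~\ref{prop:top} applies and gives the bound.

\smallskip
\emph{Step 2: if $h$ is large enough, then $\gtop(K_k)\geq a$ for all $k\leq k_0$.}
For $\rho\geq 0$, let $M_\rho(\x)$ be the symmetric tridiagonal matrix with diagonal entries $\rho x_i$ and with ones next to the diagonal. By (P2), if $\rho=|1-\omega|>0$, then $(1-\omega)\theta+(1-\bar\omega)\theta^T$ is conjugate to $-\rho M_\rho(\x)$ by a diagonal unitary matrix. So $-\sigma_\omega(K(\x))$ is the signature of $M_\rho(\x)$.

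The matrix $M_0((-1,-1)^d)$ is the adjacency matrix of a path with $2d$ vertices, which is nonsingular with signature zero. Fix a root of unity $\omega\neq1$ of prime order, so close to $1$ that $M_\rho((-1,-1)^d)$ also has these properties for $\rho=|1-\omega|$.

Call the entries $h$ and $-9h$ of $\x^k$ large, and the others small. Two small entries are adjacent only within the run $(-1,-1)^d$. Divide each row and each column of $M_\rho(\x^k)$ that belongs to a large entry by $\sqrt h$. As $h\to\infty$, the resulting matrix converges to a nonsingular block diagonal matrix. One block is $M_\rho((-1,-1)^d)$, which is absent if $d=0$. The others have size one and have the sign of the corresponding entry of $\x^k$. The signs of all the entries add up to $2j$, and the run contributes $-2d$ to this sum. The limit therefore has signature $2j+2d=2a$. So for all sufficiently large $h$ we have $\sigma_\omega(K_k)=-2a$ for the finitely many $k\leq k_0$, and the bound follows.

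\smallskip
\emph{Step 3: $\gsm(K_0)\leq a$.}
Two knots related by one crossing change of each sign cobound a smooth surface of genus one, obtained by tubing together the two double points in the trace of the homotopy; compare \cite{Liv02}. If $d\geq1$, then by (P4) and (P1), $d$ crossing changes of each sign turn $K_0$ into
\[K\big((0,h)^d,(h,h)^j,(-1,0)^d\big)=K\big((h,h)^j\big).\]
This knot has genus $j$, so $\gsm(K_0)\leq d+j=a$. If $d=0$, then one crossing change of each sign turns $K_0$ into $K(0,(h,h)^j,0)=K((h,h)^{j-1})$. Again $\gsm(K_0)\leq j=a$.

\smallskip
\emph{Step 4: $\gsm(K_{k_0})\geq b$.}
We have $\x^{k_0}=((9,h)^n,\x^1,(-9h,-1)^n)$. The negative entries in even positions are all equal to $-1$, and there are $n+\max(d,1)\leq n+a$ of them. Proposition~\ref{prop:smooth} with $m=2$ and $N=n$ gives
\[\gsm(K_{k_0})\geq n-\tfrac56(n+a)=b.\]

\smallskip
By (P5), $|\gsm(K_{k+1})-\gsm(K_k)|\leq1$ for all $k$. Steps 3 and 4 therefore imply that $\gsm(K_k)=b$ for some $k\leq k_0$. If $h$ is large enough, then this knot has $\gtop=a$ by Steps 1 and 2, and it has signature $\sigma$. Its determinant is at least $2h-1$, so letting $h$ grow produces infinitely many distinct examples.
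\end{proof}

\end{document}
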